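\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\Di}{\mathcal D}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}

\title{\bf\normalsize LERAY'S PROBLEM AT LARGE FLUX IN THREE-DIMENSIONAL PIPES WITH THE NAVIER-SLIP BOUNDARY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leray's problem asks for a steady viscous flow of given flux $\Phi$ through a distorted pipe which tends to the Poiseuille flows in the two straight outlets. We solve it at large flux in three dimensions, without symmetry, under the Navier-slip condition. The pipe is any smooth pipe whose potential flow has no stagnation point. The friction coefficient $\al$ must satisfy $\al\Phi\le R$, where $R$ is arbitrary and $\Phi\ge\Phi_0(R)$. For perfect slip in gently bent and twisted ducts of non-circular section, every flux is allowed. We also show that in a straight pipe the Poiseuille flow is the only bounded solution in the same range of parameters, beyond the reach of the energy method.

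There are three main ideas. First, an energy estimate with a weight decreasing along the potential flow replaces the Leray--Hopf inequality. Second, its nonlinear term, which is exactly critical, is controlled by subtracting a boundary layer. Third, far down the outlets the transverse velocity obeys, in the limit, the two-dimensional Navier--Stokes equations with the axial variable as time.
\end{abstract}

\section{Introduction}

We study the steady Navier--Stokes system
\begin{equation}\label{NS}
u\cdot\na u+\na p-\Delta u=0,\qquad \na\cdot u=0\qquad\text{in }D,
\end{equation}
with the Navier-slip condition
\begin{equation}\label{BC}
2(\Sy u\,n)_{\tan}+\al u_{\tan}=0,\qquad u\cdot n=0\qquad\text{on }\p D.
\end{equation}
Here $\Sy u=\frac12(\na u+\na u^T)$, $n$ is the outer normal, and $\al\ge0$ is the friction coefficient. The pipe $D\subset\R^3$ is a smooth domain which, outside a bounded set, consists of two disjoint straight outlets. In Cartesian coordinates $(x_h,z)$, $z=x_3$, attached to each outlet,
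\[
D_-=\Sigma_-\times(-\infty,0),\qquad D_+=\Sigma_+\times(0,\infty),
\]
with smooth bounded domains $\Sigma_\pm\subset\R^2$. The outlets need not be parallel.

We call a cross-section \emph{circular} if it is a disc or a concentric annulus, and then centre it at $x_h=0$. \emph{Throughout, $\al>0$ if a cross-section is circular.} Otherwise rigid rotation would be undamped, and the flux would not determine the far field.

We write $\oint$ for integration over $\p D$, $(a\otimes a'):\na\eta=a_ia'_j\p_j\eta_i$, and $A\ls A'$ for $A\le CA'$. Unless a subscript indicates otherwise, constants depend only on the pipe.

\subsection{Leray's problem with the Navier-slip boundary condition}

The Poiseuille flow of flux $\Phi>0$ in $\Sigma\times\R$ is $\Phi Ue_3$, where
\[
-\Delta_hU=\text{const in }\Sigma,\qquad \p_nU=-\al U\text{ on }\p\Sigma,\qquad\int_\Sigma U=1 .
\]
For $\al\le1$, elliptic estimates give $\|U-|\Sigma|^{-1}\|_{C^2}\ls\al$. Let $U_\pm$ be the profiles in $\Sigma_\pm$.

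\begin{definition}
A \emph{weak solution of flux $\Phi$} is a divergence-free $u\in H^1_{\rm loc}(\overline D)$, tangent to $\p D$, with $\int_{\Sigma_\pm}u_3\,dx_h=\Phi$, such that
\[
2\int\Sy u:\Sy\eta+\al\oint u\cdot\eta-\int u\otimes u:\na\eta=0
\]
for all divergence-free tangent $\eta\in H^1(D)$ with bounded support. It \emph{solves Leray's problem} if also $u-\Phi U_\pm e_3\in H^1(D_\pm)$.
\end{definition}

Let $b=\na\phi$ be the potential flow of flux one:
\[
\Delta\phi=0\text{ in }D,\qquad\p_n\phi=0\text{ on }\p D,\qquad b\to|\Sigma_\pm|^{-1}e_3\text{ as }z\to\pm\infty .
\]
Our geometric hypothesis is
\begin{equation}\tag{H}
b\ne0\quad\text{on }\overline D .
\end{equation}
It involves neither symmetry nor smallness. It holds for every axisymmetric nozzle without obstacles, whatever its profile, for all small deformations of such nozzles, and for the gentle pipes defined below (Section \ref{S21}). We put $Q_j=\{j<\phi<j+1\}$.

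\subsection{Main results}

The first theorem solves Leray's problem at large flux.

\begin{theorem}\label{T1}
Let $D$ satisfy {\rm(H)} and let $R>0$. There is $\Phi_0=\Phi_0(D,R)$ such that, whenever
\[
\Phi\ge\Phi_0\qquad\text{and}\qquad\al\Phi\le R,
\]
Leray's problem has a solution $u\in C^\infty(\overline D)$. The difference $u-\Phi U_\pm e_3$ and all its derivatives decay exponentially in $D_\pm$. Moreover,
\begin{equation}\label{inviscid}
\sup_j\|\Phi^{-1}u-b\|_{L^2(Q_j)}\le C_D\,\Phi^{-3/4}.
\end{equation}
\end{theorem}

For $\al=0$ the theorem covers all large fluxes. In the following class of pipes the intermediate fluxes are covered too. We call $D$ \emph{$(\ve,\Lambda)$-gentle over $\Sigma$} if it is the image of $\Sigma\times\R$ under a smooth diffeomorphism whose metric $\mathsf g$ satisfies
\[
\|\mathsf g-I\|_{C^3}\le\ve,\qquad \mathsf g=I\ \text{ for }|z|\ge\Lambda/\ve .
\]
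The total bending and twisting of such a pipe may be of size $\Lambda$.

\begin{theorem}\label{T2}
Let $\Sigma$ be non-circular and $\Lambda>0$. There is $\ve_0(\Sigma,\Lambda)>0$ such that the following hold for every $(\ve,\Lambda)$-gentle pipe $D$ over $\Sigma$ with $\ve\le\ve_0$.
\begin{itemize}
\item[(i)] If $\al=0$, Leray's problem has a solution for every $\Phi>0$.
\item[(ii)] For every $R$ there is $\al_0(D,R)>0$ such that Leray's problem has a solution whenever $\al\le\al_0$ and $\al\Phi\le R$.
\end{itemize}
\end{theorem}

The behaviour at infinity in Theorem \ref{T1} rests on a uniqueness theorem.

\begin{theorem}\label{T3}
For every $\Sigma$ and $R>0$ there is $\Phi_1(\Sigma,R)$ with the following property. If $\Phi\ge\Phi_1$ and $\al\Phi\le R$, then $\Phi Ue_3$ is the only weak solution of flux $\Phi$ in $\Sigma\times\R$ with $\sup_a\|u\|_{H^1(\Sigma\times(a,a+1))}<\infty$.
\end{theorem}

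\begin{remark}
For small $\al$, the product $\al\Phi$ measures the shear of the Poiseuille flow. The energy method requires it to be below a fixed constant, whereas here it may be as large as one wishes. Our results do not cover $\Phi\to\infty$ at a fixed $\al>0$, nor the no-slip condition. Hypothesis (H) makes $D$ diffeomorphic to a cylinder, so it excludes obstacles. We do not claim uniqueness in a distorted pipe.
\end{remark}

\subsection{Main difficulties, strategies and outline of the proof}

Divide $u$ by $\Phi$ and put $\nu=1/\Phi$.

\subsubsection*{Difficulties}
\begin{itemize}
\item[(i)] Hopf's flux carrier needs zero boundary values. Its substitute for slip walls in the plane uses the fact that the wall is a curve. We know of no three-dimensional analogue.
\item[(ii)] Downstream only $H^1$ bounds are available. The nonlinear term is then under control only when the local energy of the perturbation is small compared with $\nu^{3/2}$. The boundary layer has energy of exactly this order.
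\item[(iii)] For large $\al\Phi$, viscosity does not dominate the energy that perturbations draw from the Poiseuille shear.
\end{itemize}

\subsubsection*{Strategies}
\begin{itemize}
\item[(i)] We perturb from $b$ and test with the solenoidal part of $\chi(\phi)r$, where $r$ is the perturbation and $\chi$ decreases. Convection then gives the positive term $-\frac12\int\chi'|b|^2|r|^2$, which has no factor $\nu$. Since $b$ is a gradient, the pressure contributes only a compact term at leading order.
\item[(ii)] We subtract the boundary layer on a long but finite part of the wall. The energy flux left in its wake is a small multiple of $\nu^{3/2}$.
\item[(iii)] In the outlets we use the slow variable $t=\nu z$. In the limit the transverse velocity is a bounded eternal solution of the planar Navier--Stokes equations, hence a rigid motion. Such a motion draws no energy from the shear.
\end{itemize}

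\subsubsection*{Outline of the proof}
Section \ref{S2} contains the weighted estimates. In Section \ref{S3} we construct a solution satisfying \eqref{inviscid} by degree theory, and treat gentle pipes. Theorem \ref{T3} is proved in Section \ref{S4}. Section \ref{S5} completes the proofs of Theorems \ref{T1} and \ref{T2}.

\subsection{Related works}

Under the no-slip condition, Amick \cite{Am} solved Leray's problem for small flux. Ladyzhenskaya and Solonnikov \cite{LS} constructed solutions of any flux, and identified their far field when the flux is small; see \cite[Chapter XIII]{Ga}. Recent large-flux results in straight domains include local uniqueness in the strip \cite{GGKRS} and rigidity of axisymmetric flows without backflow \cite{SWX2}.

Our starting point is the paper of Li, Pan and Yang \cite{LPY1}, who solved the three-dimensional problem \eqref{NS}--\eqref{BC} for $\al>0$ and small flux. In the plane, large fluxes were reached for $\al=0$ by Mucha \cite{Mu} and by Sha, Wang and Xie \cite{SWX1}, and for small $\al\Phi/(1+\al)$ by Li, Pan and Yang \cite{LPY2}. The last paper points to this range as an essential difference from the three-dimensional theory. Konieczny \cite{Ko} treated arbitrary flux in three dimensions with mixed Dirichlet and slip conditions. We know of no earlier large-flux existence theorem for distorted three-dimensional pipes without symmetry and with slip on the whole wall.

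In a straight pipe with simply connected section, Li and Wu \cite{LW}, improving on \cite{LLZ}, proved uniqueness for $\Phi\le c_\Sigma(1+\al)/\al$. Combined with their result, Theorem \ref{T3} shows that the threshold $\Phi_c(\al)$ for uniqueness among bounded solutions satisfies $\al\Phi_c(\al)\to\infty$ as $\al\to0$. Wang and Xie \cite{WX} proved uniform structural stability of Poiseuille flows in the axisymmetric class.

Several of our tools are borrowed. The boundary layer is the steady form of the one of Iftimie and Sueur \cite{IS}, and goes back to Moore's work on bubbles \cite{Mo}. Localized energy estimates in pipes come from \cite{LS}. Weights that decrease downstream are familiar from steady boundary layer theory, and compactness through time translations is classical \cite{Te}. The observation that rigid rotation does not interact with a radial shear is used in \cite{LW}.

\section{Preliminary}\label{S2}

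From now on $u$ is divided by $\Phi$, $\nu=1/\Phi$ and $\al\le1$. Thus the flux is one and
\begin{equation}\label{weak}
2\nu\int\Sy u:\Sy\eta+\nu\al\oint u\cdot\eta-\int u\otimes u:\na\eta=0 .
\end{equation}

\subsection{The potential flow}\label{S21}

The field $b$ is smooth, and by separation of variables it converges exponentially in the outlets. Assume (H) and put $b_0=\inf|b|>0$. We use $\phi$ as the axial coordinate, and identify a function on $\R$ with its composition with $\phi$. Fix $\gamma\in(0,1]$ so small that Lemma \ref{Neu} below holds, that $|\na b|\ls e^{-\gamma|\phi|}$ in $D$, and that $|b-|\Sigma_\pm|^{-1}e_3|\ls e^{-\gamma|\phi|}$ in $D_\pm$. Put $\sigma=\gamma/4$.

The flow $g_t$ of $b$ preserves volume and $\p D$. Since $b_0^2\le\frac d{dt}\phi(g_tx)\le C$, Gronwall's lemma shows that $Dg_t$ and its inverse are bounded uniformly in $t$. The slabs $Q_j$ are connected and, up to translation, converge to straight slabs as $j\to\pm\infty$. Hence the Poincar\'e, Sobolev and trace inequalities, and Korn's inequality $\|r\|_{H^1}\ls\|\Sy r\|_{L^2}+\|r\|_{L^2}$, hold in $Q_j$ uniformly in $j$.

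\medskip\noindent{\bf Examples of (H).}
Let $D$ be axisymmetric, with a simply connected meridian section bounded by the axis and one wall curve. The Stokes stream function $\psi$ of $b$ vanishes on the axis and is a positive constant on the wall. Hopf's lemma gives $b\ne0$ on the wall. The quotient $\psi/|x_h|^2$ extends to a positive harmonic function of five variables, so $b\ne0$ on the axis. By the maximum principle, and the monotonicity of $\psi$ in $|x_h|$ far out, each set $\{\psi>s\}$ or $\{\psi<s\}$ is connected. An interior critical point would be surrounded by at least four sectors belonging alternately to two such sets. This contradicts the Jordan curve theorem, so (H) holds.

Since $b$ depends continuously on the domain, (H) persists under compactly supported deformations that are small in $C^3$. Gentle pipes are treated in Section \ref{S34}.

\subsection{Useful lemmas}

Put $m(r)=\sup_j\|r\|_{H^1(Q_j)}$. Let $\V_b$ be the space of divergence-free tangent fields with zero flux and $m(r)<\infty$, and let $\V=\V_b\cap H^1(D)$. By cutting off and solving the divergence equation in a slab \cite[Chapter III]{Ga}, fields of bounded support are dense in $\V$. Zero flux means that $\int g(\phi)\,b\cdot r=0$ for every bounded $g$ with compact support.

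In a straight part $\Sigma\times I$ let $X=(-x_2,x_1,0)$. Put $\Omega(z)=\int_\Sigma r\cdot X\big/\int_\Sigma|X|^2$ if $\Sigma$ is circular, and $\Omega=0$ otherwise. A tangent rigid motion with zero flux is a multiple of $X$, and is zero unless $\Sigma$ is circular. So Korn's inequality gives, for $r\in\V_b$ and each unit slab $S$,
\begin{equation}\label{Korn}
\|r-\Omega X\|_{H^1(S)}+\|\Omega'\|_{L^2(S)}\ls\|\Sy r\|_{L^2(S)} .
\end{equation}
In particular $\|r_3\|_{H^1(S)}\ls\|\Sy r\|_{L^2(S)}$.

\begin{lemma}\label{Neu}
Let $g\in L^2$ be supported in $\overline{Q_l}$ and have mean zero. Then the problem $\Delta\theta=g$, $\p_n\theta=0$ has a solution with $\|\na\theta\|_{H^1(Q_j)}\ls e^{-\gamma|j-l|}\|g\|_{L^2}$.
\end{lemma}

\begin{proof}
The Lax--Milgram lemma gives a solution with $\|\na\theta\|_{L^2}\ls\|g\|_{L^2}$. For $j>l$, subtract from $\theta$ its mean over $Q_j$, multiply by a function of $\phi$ rising from $0$ to $1$ across $Q_j$, and test with the result. This gives $\int_{\phi>j+1}|\na\theta|^2\ls\int_{Q_j}|\na\theta|^2$, hence geometric decay. The case $j<l$ is the same. Local $H^2$ estimates finish the proof.
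\end{proof}

All our perturbation equations have the following form, for $r\in\V_b$:
\begin{equation}\label{gen}
2\nu\int\Sy r:\Sy\eta+\nu\al\oint r\cdot\eta-\int(B\otimes r+r\otimes B+\zeta\,r\otimes r):\na\eta=\langle F,\eta\rangle .
\end{equation}
Here $B=b+c$, where $c$ is a bounded, Lipschitz, divergence-free tangent field, and $0\le\zeta\le1$ is a Lipschitz function. The test fields are the $\eta\in\V$ of bounded support. By density we may also use exponentially decaying $\eta\in\V$, and all $\eta\in\V$ if $r\in\V$ and $F\in\V^*$.

A pair $(\chi,\rho)$ of bounded positive functions on $\R$ is \emph{admissible} if $\chi$ is Lipschitz and, for some $A$,
\[
|\chi'|\le\rho\le A\chi,\qquad \frac{\chi(s)}{\chi(s')},\ \frac{\rho(s)}{\rho(s')}\le Ae^{\gamma|s-s'|/2}.
\]
Constants associated with a pair depend on it only through $A$. The function $\chi'\,b\cdot r=\na\cdot(\chi r)$ has mean zero on each $Q_l$. Applying Lemma \ref{Neu} slab by slab and summing, we get $\theta$ such that
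\begin{equation}\label{test}
\eta=\chi r-\na\theta
\end{equation}
is divergence-free and tangent, and
\begin{equation}\label{theta}
\begin{gathered}
\|\na\theta\|_{H^1(Q_j)}\ls\sum_le^{-\gamma|j-l|}\rho(l)\|b\cdot r\|_{L^2(Q_l)},\\
\int\rho^{-1}(|\na\theta|^2+|\na^2\theta|^2)\ls\int\rho|b\cdot r|^2 .
\end{gathered}
\end{equation}
The second bound follows from the first by Young's inequality for convolutions. Put
\[
\Di_\chi=2\int\chi|\Sy r|^2+\al\oint\chi|r|^2,\qquad E_\rho=\int\rho|r|^2,\qquad G_\rho=\int\rho(|r|^2+|\na r|^2).
\]

\begin{lemma}[Weighted energy inequality]\label{WE}
Let $r$ solve \eqref{gen} and let $(\chi,\rho)$ be admissible. Assume that $\chi$ decays exponentially at both ends, or that $r\in\V$ and $F\in\V^*$. Then
\begin{equation}\label{star}
-\frac12\int\chi'|b|^2|r|^2+\nu\Di_\chi\le T+C\big(\nu E_\rho^{1/2}G_\rho^{1/2}+\|c\|_\infty E_\rho+\|\zeta\|_\infty H\big),
\end{equation}
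where, with $\eta$ from \eqref{test},
\begin{gather*}
T=\Big|\int\chi(r\cdot\na B)\cdot r\Big|+2\Big|\int(r\cdot\na b)\cdot\na\theta\Big|+|\langle F,\eta\rangle|+\int\chi|\na\zeta||r|^3,\\
H=\Big(\int\rho|r|^4\Big)^{1/2}\Big(\int\rho|b\cdot r|^2\Big)^{1/2}\ls m(r)E_\rho^{3/4}G_\rho^{1/4}.
\end{gather*}
In particular, the last term of \eqref{star} is at most
\begin{equation}\label{err}
C\big(\sqrt\nu+\|c\|_\infty+\|\zeta\|_\infty m(r)\nu^{-1/4}\big)(E_\rho+\nu G_\rho).
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{gen} with \eqref{test}. By \eqref{theta} and the trace inequality, the first two terms equal $\nu\Di_\chi+O(\nu E_\rho^{1/2}G_\rho^{1/2})$. The linear convective terms give
\[
-\frac12\int\chi'(B\cdot b)|r|^2+\int\chi(r\cdot\na B)\cdot r+2\int B\otimes r:\na^2\theta .
\]
In the first and last integrals the part containing $c$ is $O(\|c\|_\infty E_\rho)$. Since $r$ is orthogonal to gradients,
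\[
\int b\otimes r:\na^2\theta=\int r\cdot\na(b\cdot\na\theta)-\int(r\cdot\na b)\cdot\na\theta=-\int(r\cdot\na b)\cdot\na\theta .
\]
The nonlinear term equals
\[
-\frac12\int\zeta\chi'(b\cdot r)|r|^2+\frac12\int\chi(r\cdot\na\zeta)|r|^2+\int\zeta\,r\otimes r:\na^2\theta,
\]
whose first and last parts are $O(\|\zeta\|_\infty H)$. Finally, on each slab,
\[
\|r\|_{L^4}^2\le\|r\|_{L^6}\|r\|_{L^3}\ls m(r)\|r\|_{L^2}^{1/2}\|r\|_{H^1}^{1/2}.
\]
H\"older's inequality gives the bound for $H$, and \eqref{err} follows.
\end{proof}

In the next two lemmas $\nu\le1$ and $0<k\le\min(\nu,\sigma)$. We use the windows $W_a=e^{-k|\phi-a|}$ and put
\[
\N(r)^2=\sup_j\int_{Q_j}|r|^2+\nu\sup_a\Di_{W_a},\qquad\Pi=k\sup_a\int W_a|r|^2 .
\]
Korn's inequality gives $m(r)\ls\nu^{-1/2}\N(r)$. Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The \emph{window pairs} are
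\[
\chi=W_j\big(1+\min\{1,(j+1-\phi)_+\}\big),\qquad\rho=2kW_j+2e^{-\sigma|\phi-j|},\qquad j\in\mathbb Z .
\]
They are admissible with an absolute constant $A$.

\begin{lemma}\label{Win}
Let $r$ solve \eqref{gen}, and let $T_j$ be the quantity $T$ for the $j$-th window pair. Then
\[
\N^2\ls\Pi+\sup_jT_j+\big(\sqrt\nu+\|c\|_\infty+\|\zeta\|_\infty m(r)\nu^{-1/4}\big)\N^2 .
\]
\end{lemma}

\begin{proof}
We have $-\chi'\ge e^{-1}\mathbf 1_{[j,j+1]}-2kW_j$, $\chi\ge W_j$ and $E_\rho+\nu G_\rho\ls\N^2$. Apply Lemma \ref{WE} and take the supremum over $j$.
\end{proof}

In a non-circular outlet, \eqref{Korn} bounds $\Pi$ by the dissipation. In a circular one we also need the balance of angular momentum.

\begin{lemma}\label{Out}
Let $r$ solve \eqref{gen}, and let $\Sigma\times I$ be a straight part of $D$, with $I$ a half-line or $\R$. Suppose that there $B=\hat U(x_h)e_3+\beta$, with $\frac12\le|\Sigma|\hat U\le2$ and $|\beta|\le1$. If $\Sigma$ is circular, suppose that $|\langle F,\psi(z)X\rangle|\le\int f|\psi|\,dz$ for $\psi\in C_c^\infty(I)$. Put $J_*^2=\int_{\Sigma\times(z_0,z_0+1)}(|r|^2+\nu^2|\Sy r|^2)$ if $I=(z_0,\infty)$, and $J_*=0$ otherwise. Then
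\[
k\sup_a\int_{\Sigma\times I}W_a|r|^2\ls M^2\Big(k\sup_a\int W_a|\Sy r|^2+k\int_{\Sigma\times I}|\beta|^2|r|^2+J_*^2\Big)+\|f\|_{L^1}^2,
\]
where $M=1+\|\zeta\|_\infty m(r)$.
\end{lemma}

\begin{proof}
By \eqref{Korn} we may assume that $\Sigma$ is circular, so that $\al>0$. Let
\begin{gather*}
J(z)=\int_\Sigma\big[(B\otimes r+r\otimes B+\zeta r\otimes r-2\nu\Sy r)e_3\big]\cdot X\,dx_h,\\
q(z)=\|r-\Omega X\|_{H^1(\Sigma)}+\|\Sy r\|_{L^2(\Sigma)}+\big\||\beta||r|\big\|_{L^2(\Sigma)} .
\end{gather*}
Since $\Sy X=0$, testing with $\psi(z)X$ gives $|J'+\nu\al\int_{\p\Sigma}r\cdot X|\le f$. We have $\|r\|_{L^2(\Sigma)}\ls m(r)$ and $\|r_3\|_{L^2(\Sigma)}\le q$. Therefore
\[
J=\Omega\int_\Sigma\hat U|X|^2+O(Mq),\qquad\int_{\p\Sigma}r\cdot X=\Omega\int_{\p\Sigma}|X|^2+O(q).
\]
Thus $|J'+\mu J|\ls\mu Mq+f$ for a constant $\mu$ comparable to $\nu\al$.

If $I$ is unbounded below, integrate from $-\infty$; this is allowed because $J$ is bounded. Otherwise integrate from a point $z_1\in(z_0,z_0+1)$ where $|J|\ls MJ_*$; the part $z<z_1$ contributes at most $J_*^2$ to the claimed estimate. Extending $q$ by zero, Jensen's inequality gives
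\[
J(z)^2\ls M^2J_*^2+\|f\|_{L^1}^2+M^2\int_0^\infty\mu e^{-\mu s}q(z-s)^2\,ds .
\]
Multiply by $kW_a$ and integrate. The last term gives an average of window integrals of $q^2$, which \eqref{Korn} controls. Since $\|r\|_{L^2(\Sigma)}\ls|J|+Mq$, the lemma follows.
\end{proof}

The last lemma concerns the Euler equations linearized at $b$.

\begin{lemma}\label{Eul}
Let $r$ be weakly divergence-free and tangent, with zero flux, $\sup_j\|r\|_{L^2(Q_j)}<\infty$ and $\int_{\phi<0}|r|^2<\infty$. Suppose that $\int(b\otimes r+r\otimes b):\na\eta=0$ for all divergence-free $\eta\in C_c^\infty(D)$. Then $r=0$.
\end{lemma}

\begin{proof}
Since $\na b$ is symmetric, the equation reads $\int r\cdot(b\cdot\na\eta-\eta\cdot\na b)=0$. The push-forward $\eta_t=(g_t)_*\eta$ is again a test field, and $\p_t\eta_t=\eta_t\cdot\na b-b\cdot\na\eta_t$. So $\int r\cdot\eta_t$ is constant. As $t\to-\infty$, $\eta_t$ stays bounded in $L^2$ and its support escapes upstream. The constant is therefore zero, and $r=\na\psi$.

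Now test $\na\cdot r=0$ with $\vartheta(|\phi|/s-1)\psi$. Because the flux is zero, the mean of $\psi$ on each slab may be subtracted in the cut-off term. This gives
\[
\int_{|\phi|<s}|r|^2\ls s^{-1}\int_{s-1<|\phi|<2s+1}|r|^2 .
\]
The right side is bounded, so $r\in L^2$. It then tends to zero as $s\to\infty$.
\end{proof}

\section{Existence}\label{S3}

In Sections \ref{S31}--\ref{S33}, (H) holds and $\al\le R\nu$.

\subsection{Construction of the profile vector}\label{S31}

\begin{proposition}\label{Layer}
For $L\ge1$ and $\nu\le1$ there is a smooth divergence-free tangent field $c$, supported in $\{|\phi|\le L+2\}$, such that
\begin{equation}\label{cb}
\|c\|_\infty\le C_L\sqrt\nu,\qquad\|c\|_{L^2}\le C_L\nu^{3/4},\qquad|\na c|\le\frac C{1+|\phi|}+C_L\sqrt\nu .
\end{equation}
For $u=B=b+c$, the left side of \eqref{weak} equals
\[
-\int(f_1+f_2)\cdot\eta-\nu\oint g\cdot\eta+\nu\al\oint b\cdot\eta .
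\]
Here $f_1$ and $f_2$ are supported in $\{|\phi|\le L+2\}$, $f_1=0$ for $\phi<L-1$, and
\begin{gather*}
\|f_1\|_{L^2}\le CL^{-1/4}\nu^{3/4},\qquad\|f_1\|_{L^1}+\|f_2\|_\infty\le C_L\nu,\\
|g|\le Ce^{-\gamma|\phi|}\mathbf 1_{|\phi|\ge L}+C_L\sqrt\nu\,\mathbf 1_{|\phi|\le L+2}.
\end{gather*}
The constants $C$ do not depend on $L$.
\end{proposition}

\begin{proof}
In a thin collar of the wall let $d$ be the distance to $\p D$ and $\pi$ the nearest point map. Put $\mathsf n=\na d$ and $y=d/\sqrt\nu$. Then $b\cdot\mathsf n=\mathsf a\,d+O(d^2)$, where $\mathsf a=(\mathsf n\cdot\na b)\cdot\mathsf n$ on the wall.

\emph{The layer equation.} For a tangent field $V(x',y)$ on $\p D\times[0,\infty)$ put
\[
\mathcal LV=b\cdot\na V+V\cdot\na b+\mathsf a\,yV_y-V_{yy}.
\]
We solve
\begin{equation}\label{BL}
(\mathcal LV^0)_{\tan}=0,\qquad V^0_y|_{y=0}=-2\vartheta(-\phi-L)(\Sy b\,\mathsf n)_{\tan},
\end{equation}
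with $V^0=0$ for $\phi\le-L-1$. By (H), each point of the wall is uniquely of the form $g_t(x_0)$ with $\phi(x_0)=0$. Let $\mathsf e_1$ be the push-forward under $g_t$ of the unit tangent to $\p D\cap\{\phi=0\}$, and let $\mathsf e_2=b$. This frame and its dual are uniformly bounded. We have $b\cdot\na\mathsf e_i=\mathsf e_i\cdot\na b$, and $\na b$ is symmetric. So the equation for each $v=V^0\cdot\mathsf e_i$ is the scalar equation
\[
v_t+\mathsf a\,yv_y=v_{yy}.
\]

Put $\mathsf j=\exp(-\int_0^t\mathsf a)$, $\xi=\mathsf jy$ and $\tau=\int_0^t\mathsf j^2$. Then $\mathsf j$ is comparable to $1$, and $1+|\tau|$ is comparable to $1+|\phi|$. The problem becomes $v_\tau=v_{\xi\xi}$, $v_\xi(\tau,0)=h(\tau)$. Here $h$ is smooth, vanishes for $\tau\ll0$, and satisfies $|h|\le Ce^{-|\tau|/C}$ uniformly in $L$. Its solution is
\[
v(\tau,\xi)=-\int_0^\infty\frac{e^{-\xi^2/4s}}{\sqrt{\pi s}}\,h(\tau-s)\,ds .
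\]
It is smooth in all variables. It decays rapidly in $\xi$ with all derivatives, locally uniformly in $\tau$. The kernel has $L^2_\xi$ norm $Cs^{-1/4}$. Its $\xi$-derivative is bounded by $C/s$ and has integral of modulus one in $s$. Splitting the integral at $s=|\tau|/2$, we obtain, uniformly in $L$,
\begin{equation}\label{Vdec}
|V^0_y|\ls(1+|\phi|)^{-1},\qquad\|V^0(x',\cdot)\|_{L^2_y}\ls(1+|\phi|)^{-1/4}.
\end{equation}

\emph{The corrector.} Put $V=\vartheta(\phi-L)V^0$. Let $\mathsf h(d)$ be a cut-off to the collar, equal to one near the wall, and define
\[
c=-\nu\operatorname{curl}\Big(\mathsf h(d)\,\mathsf n\times\int_0^{d/\sqrt\nu}V(\pi x,y')\,dy'\Big)=\sqrt\nu\,\mathsf hV+\nu P(x,y).
\]
The field $P$ is smooth and bounded with all derivatives, its $y$-derivatives decay rapidly, and $P|_{y=0}=0$. So $c$ is divergence-free and tangent, and
\[
\p_lc_i=\mathsf h\,\p_yV_i\,\mathsf n_l+O_L(\sqrt\nu).
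\]
With \eqref{Vdec} this gives \eqref{cb}.

We now use $d=\sqrt\nu\,y$ and $V\cdot\mathsf n=0$, and freeze the coefficients at $\pi x$. This gives
\[
b\cdot\na c+c\cdot\na b+c\cdot\na c-\nu\Delta c=\sqrt\nu\,\mathsf h\,(\mathcal LV)(\pi x,y)+O_L(\nu).
\]
The normal part of $\mathcal LV$ has the form $\mathsf k(x',y)\mathsf n$, with $\mathsf k$ smooth and rapidly decaying in $y$. Hence
\[
\sqrt\nu\,\mathsf h\,\mathsf k\,\mathsf n=-\na\Big(\nu\mathsf h\int_y^\infty\mathsf k\,dy'\Big)+O_L(\nu).
\]
This gradient, like $b\cdot\na b$, is invisible to the test fields. The tangential part of $\mathcal LV$ is $\vartheta'(\phi-L)|b|^2V^0$. Multiplied by $-\sqrt\nu\,\mathsf h$ it gives $f_1$, whose bounds follow from \eqref{Vdec}. The $O_L(\nu)$ terms form $f_2$.

Finally, $\Delta b=0$, and integration by parts in the viscous term gives
\[
g=2(\Sy B\,\mathsf n)_{\tan}-\al c=2(\Sy b\,\mathsf n)_{\tan}+V_y|_{y=0}+O_L(\sqrt\nu).
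\]
By \eqref{BL}, the first two terms cancel for $|\phi|\le L$.
\end{proof}

\subsection{Main estimates}

Let $\zeta_N=\vartheta(|\phi|/N-1)$ and
\[
\langle F_N,\eta\rangle=\int(f_1+f_2)\cdot\eta+\nu\oint g\cdot\eta-\nu\al\oint\zeta_N\,b\cdot\eta .
\]
For $\lambda\in[0,1]$, let $(P_{N,\lambda})$ be equation \eqref{gen} for $r\in\V$ with $\zeta=\lambda\zeta_N$ and $F=\lambda F_N$. In the definition of $\N$ we take $k=\nu^{9/8}$.

\begin{proposition}\label{Apriori}
There are $\delta,L>0$, depending only on $D$, and $\nu_0(D,R)>0$ with the following property. If $\nu\le\nu_0$, $N\ge\nu^{-3}$ and $\lambda\in[0,1]$, then no solution of $(P_{N,\lambda})$ satisfies $\N(r)=\delta\nu^{3/4}$.
\end{proposition}

\begin{proof}
We choose $\delta\le1$ small and then $L$ large. Suppose that such solutions exist along a sequence $\nu\to0$. The symbol $o(\cdot)$ refers to this sequence, and the constants in $\ls$ do not depend on $\delta$, $L$ or $R$. Note that $m(r)\ls\delta\nu^{1/4}$.

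\emph{Step 1: the forcing.} Let $(\chi,\rho)$ be admissible with $\chi\le\chi_*W_a$. By \eqref{theta} and Korn's inequality,
\begin{equation}\label{etab}
\begin{gathered}
\|\na\theta\|_{H^1(Q_j)}+\|\eta\|_{L^2(Q_j)}\ls\chi(j)\N,\\
\|\eta\|_{H^1(Q_j)}\ls\chi(j)\big(\|\Sy r\|_{L^2(Q_j)}+\N\big).
\end{gathered}
\end{equation}
The multiplicative trace inequality gives $\|\eta\|_{L^2(\p D\cap\p Q_j)}\ls\chi(j)\nu^{1/2}$. Also $\sum_j\|\eta\|_{H^1(Q_j)}\ls\chi_*\N/k$. So the friction term in $F_N$ is $O(\chi_*\nu\al\N/k)=O(R\chi_*\nu^{13/8})$. Further, $\int\chi|\na\zeta||r|^3\ls\chi_*m(r)^3/(Nk)$. With Proposition \ref{Layer} we obtain
\begin{multline}\label{force}
|\langle F_N,\eta\rangle|+\int\chi|\na\zeta||r|^3\\
\ls\nu^{3/2}\Big(L^{-1/4}\chi(L)+\sum_{|j|\ge L-1}e^{-\gamma|j|}\chi(j)\Big)+C_{L,R}\,\chi_*\nu^{13/8}.
\end{multline}

\emph{Step 2: the outlets.} Apply Lemma \ref{Out} to the straight parts beyond the support of $c$. There $|\beta|\ls e^{-\gamma|\phi|}$. We may take $f=C\nu e^{-\gamma|\phi|}$, since $b\cdot X$ and $g$ decay exponentially. For a constant $C_0$ independent of $L$, this gives
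\begin{equation}\label{Pi}
k\sup_a\int_{\phi<0}W_a|r|^2\le C_L\nu^{13/8},\qquad\Pi\ls\int_{|\phi|\le L+C_0}|r|^2+C_L\nu^{13/8}.
\end{equation}

\emph{Step 3: the distorted part.} Let $K(s)=K_0\ge\sigma$ for $|s|\le s_1$, and $K(s)=\sigma$ otherwise. Put $\varpi=\nu^{1/16}$ and
\[
\Theta=\exp\Big(-\int_0^sK\Big),\qquad\chi=\frac{W_0\Theta}{1+\varpi\Theta},\qquad\rho_1=\frac{KW_0\Theta}{(1+\varpi\Theta)^2},\qquad\rho=\rho_1+k\chi .
\]
By \eqref{cb} we can fix $s_1$ and $K_0$, independently of $L$, so that for all small $\nu$
\[
(1+\varpi\Theta)|\na B|\le\tfrac14b_0^2K,\qquad\text{that is,}\qquad\chi|\na B|\le\tfrac14b_0^2\rho_1 .
\]
Indeed, $\varpi\Theta\to0$ uniformly on the support of $c$, and $\Theta|\na b|$ is bounded.

The pair $(\chi,\rho)$ is admissible with $A$ independent of $L$ and $\nu$. It satisfies
\[
\chi\le\varpi^{-1}W_0,\qquad\chi(s)\ls e^{-\sigma s},\qquad\rho_1(s)\gtrsim e^{-(\sigma+k)|s|},\qquad-\chi'\ge\rho_1-k\chi\mathbf 1_{s<0}.
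\]
Put $Y=\int\rho_1|r|^2+\nu\Di_\chi$. By \eqref{Pi},
\[
k\int_{\phi<0}\chi|r|^2\le C_L\varpi^{-1}\nu^{13/8}=o(\nu^{3/2}).
\]
For $s>0$ we have $\chi\ls\rho_1$. Hence $E_\rho+\nu G_\rho\ls Y+o(\nu^{3/2})$.

Now use \eqref{star} and \eqref{force}. The first term of $T$ is absorbed by the choice of $K$. The term \eqref{err} is absorbed if $\delta$ is small, independently of $L$. The result is
\begin{equation}\label{Y}
Y\ls|I|+L^{-1/4}e^{-\sigma L}\nu^{3/2}+o(\nu^{3/2}),\qquad I=\int(r\cdot\na b)\cdot\na\theta .
\end{equation}

\emph{Step 4: $I=o(\nu^{3/2})$.} By \eqref{etab}, the slab $Q_j$ contributes $O(e^{-(\gamma-\sigma)|j|}\nu^{3/2})$ to $I$. So $Y=O(\nu^{3/2})$.

Let $\tilde r$ be a weak limit in $L^2_{\rm loc}(\overline D)$ of a subsequence of $\nu^{-3/4}r$. Since $\rho_1\to K\Theta$, we have $\int_{\phi<0}|\tilde r|^2<\infty$. Test $(P_{N,\lambda})$ with a fixed divergence-free $\eta\in C_c^\infty(D)$. All terms except $\int(b\otimes r+r\otimes b):\na\eta$ are $O_L(\nu)$. Lemma \ref{Eul} therefore gives $\tilde r=0$.

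The sources $\nu^{-3/4}\chi'\,b\cdot r$ thus tend weakly to zero on each slab. By Lemma \ref{Neu} and \eqref{theta}, $\nu^{-3/4}\na\theta$ tends to zero weakly in $H^1(Q_j)$, and so strongly in $L^2(Q_j)$. Dominated convergence in $j$ gives $I=o(\nu^{3/2})$. From \eqref{Y} and the lower bound for $\rho_1$ we conclude that
\begin{equation}\label{near}
\int_{|\phi|\le L+C_0}|r|^2+\int e^{-\gamma|\phi|}|r|^2\ls L^{-1/4}\nu^{3/2}+o(\nu^{3/2}).
\end{equation}

\emph{Step 5: the whole pipe.} We apply Lemma \ref{Win}. By \eqref{Pi} and \eqref{cb}, both $\Pi$ and the first term of $T_j$ are bounded by the right side of \eqref{near}. By \eqref{etab}, the second term of $T_j$ is at most $C\N(\int e^{-\gamma|\phi|}|r|^2)^{1/2}$. The other two terms are covered by \eqref{force} with $\chi_*=2$. For small $\delta$ we obtain
\[
\delta^2\nu^{3/2}=\N^2\le CL^{-1/8}\nu^{3/2}+o(\nu^{3/2}).
\]
This is impossible once $CL^{-1/8}<\delta^2$.
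\end{proof}

\subsection{Proof of the existence}\label{S33}

\begin{proposition}\label{Bounded}
For $\nu\le\nu_0(D,R)$ and $\al\le R\nu$, equation \eqref{weak} has a solution of flux one with $m(u)<\infty$ and $\sup_j\|u-b\|_{L^2(Q_j)}\ls\nu^{3/4}$.
\end{proposition}

\begin{proof}
Fix $N\ge\nu^{-3}$. The bilinear form
\[
2\nu\int\Sy r:\Sy\eta+\nu\al\oint r\cdot\eta+\int(B\cdot\na r)\cdot\eta
\]
is bounded and coercive on $\V$. Indeed, the last term is antisymmetric. Korn's inequality applies because $\al>0$ or both outlets are non-circular.

The other terms of $(P_{N,\lambda})$ are compact maps from $\V$ to $\V^*$, since $\na B$ tends to zero at infinity and $\zeta_N$ has bounded support. So $(P_{N,\lambda})$ is a fixed point problem for a compact homotopy in $\V$. Testing with $r$ shows that solutions with $\N(r)\le\delta\nu^{3/4}$ satisfy $\|r\|_{H^1}<C_{\nu,\al,N}$.

By Proposition \ref{Apriori}, there is no fixed point on the boundary of the bounded open set
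\[
\{r\in\V:\ \N(r)<\delta\nu^{3/4},\ \|r\|_{H^1}<C_{\nu,\al,N}\}.
\]
At $\lambda=0$ the problem is linear and homogeneous. Its kernel is trivial, since otherwise some element of it would have $\N=\delta\nu^{3/4}$. So the Leray--Schauder degree is $\pm1$, and $(P_{N,1})$ has a solution with $\N\le\delta\nu^{3/4}$.

Let $N\to\infty$. A subsequence converges weakly in $H^1_{\rm loc}(\overline D)$ and strongly in $L^4_{\rm loc}(\overline D)$ to some $r\in\V_b$ with the same bound. Then $u=b+c+r$ solves \eqref{weak}, and \eqref{cb} gives the estimate.
\end{proof}

\subsection{Gentle pipes}\label{S34}

Let $D$ be $(\ve,\Lambda)$-gentle over a non-circular $\Sigma$, with $\ve$ small. Here the constants in $\ls$ depend only on $\Sigma$ and $\Lambda$.

In the coordinates of $\Sigma\times\R$, the function $\phi-z/|\Sigma|$ solves a Neumann problem with coefficients $I+O(\ve)$. Its source is in divergence form, has size $O(\ve)$, and is supported in $|z|\le\Lambda/\ve$. Decompose the source into slabs, argue as in Lemma \ref{Neu}, and use Schauder estimates. This gives $|b|=|\Sigma|^{-1}+O(\ve)$, so (H) holds, and
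\[
|\na b|\ls\ve\,\omega(\phi),\qquad\omega(s)=e^{-\gamma\operatorname{dist}(s,[-C/\ve,C/\ve])}.
\]
Each $Q_j$ is an $O(\ve)$ perturbation of a straight slab. So $\gamma$ and the constants in Lemmas \ref{Neu} and \ref{WE} are uniform in $\ve$. By \eqref{Korn} and perturbation, $\|r\|_{H^1}\ls\|\Sy r\|_{L^2}$ on $\V$.

\begin{proposition}\label{Gentle}
Let $\ve\le\ve_0(\Sigma,\Lambda)$ and $\nu_1>0$. If $\nu\ge\nu_1$ and $\al\le\al_1(D,\nu_1)$, where $\al_1>0$, then Leray's problem has a solution.
\end{proposition}

\begin{proof}
First let $\al=0$. Take $c=0$, $\langle F,\eta\rangle=-2\nu\lambda\oint(\Sy b\,n)\cdot\eta$ and $\zeta=\lambda\zeta_N$ in \eqref{gen}. Use the pair
\[
\chi=\exp\Big(-K_0\ve\int_0^s\omega^{1/4}\Big),\qquad\rho=-\chi' .
\]
For a large fixed $K_0$ we have $\chi|\na b|\le\frac14b_0^2\rho$. For small $\ve$ the pair is admissible, $\chi$ is comparable to $1$, and $\rho\ls\ve$.

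Put $G=\|r\|_{H^1}^2$ and $Y=E_\rho+\nu G$, so that $G_\rho\ls\ve G$ and $m(r)^2\le G$. By \eqref{theta},
\[
\nu E_\rho^{1/2}G_\rho^{1/2}+\Big|\int(r\cdot\na b)\cdot\na\theta\Big|\ls\ve Y,\qquad H\ls\ve^{1/4}E_\rho^{3/4}G^{3/4}\ls\ve^{1/4}\nu^{-3/4}Y^{3/2}.
\]
Since $\sum_j\omega(j)\ls1/\ve$, the trace and H\"older inequalities give
\[
|\langle F,\eta\rangle|\ls\nu\ve\cdot\ve^{-1/2}(E_\rho/\ve)^{1/4}G^{1/4}\ls\ve^{1/4}\nu^{3/4}Y^{1/2}.
\]
Lemma \ref{WE} now yields, for every $\nu>0$,
\begin{equation}\label{gentle}
Y\le C\ve^{1/4}\big(Y+\nu^{-3/4}Y^{3/2}+\nu^{3/4}Y^{1/2}\big)+CN^{-1}(Y/\nu)^{3/2}.
\end{equation}
If $C\ve^{1/4}\le\frac16$ and $N$ is large, no solution has $Y=\nu^{3/2}$. Now $Y^{1/2}$ is an equivalent norm on $\V$. The degree argument of Proposition \ref{Bounded} and the limit $N\to\infty$ give a solution $u=b+r$ with $r\in\V$.

Next let $\al>0$. In each outlet take
\[
c=\psi(z)(U-|\Sigma|^{-1})e_3-\psi'(z)\na_hZ,\qquad\Delta_hZ=U-|\Sigma|^{-1},\qquad\p_nZ=0,
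\]
where $\psi=0$ near $z=0$ and $\psi=1$ far out. This field is divergence-free and tangent, has zero flux, and satisfies $\|c\|_{W^{1,\infty}}\ls\al$.

Far out, $B=b+c$ differs from the exact solution $Ue_3$ by an exponentially small field. So the forcing changes by at most $C_D\al(1+\nu)$ in $\V^*$. For $\nu\ge\nu_1$, the right side of \eqref{gentle} increases by at most $C_{D,\nu_1}\al(Y+\nu^{3/4}Y^{1/2})$. In the degree argument we include the small term $\int(r\cdot\na c)\cdot\eta$ in the coercive form. For small $\al$ we obtain a solution $u=b+c+r$ with $r\in\V$.
\end{proof}

\section{Uniqueness of the Poiseuille flow}\label{S4}

In this section $D=\Sigma\times\R$, $\bar u=|\Sigma|^{-1}$, $b=\bar ue_3$ and $\phi=\bar uz$. We assume $\al\le R\nu$, with $\nu$ small depending on $\Sigma$ and $R$. Part (i) of the next proposition is Theorem \ref{T3}.

\begin{proposition}\label{Liou}
\begin{itemize}
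\item[(i)] Every solution $u$ of \eqref{weak} with flux one and $m(u)<\infty$ equals $Ue_3$.
\item[(ii)] Every $v\in\V_b$ solving \eqref{gen} with $B=Ue_3$, $\zeta=0$ and $F=0$ vanishes.
\end{itemize}
\end{proposition}

\subsection{Estimate of the dissipation}

\begin{lemma}\label{Diss}
There is $\kappa_0(\Sigma)>0$ such that, for $u$ as in {\rm(i)}, $r=u-b$ and $0<k\le\kappa_0\nu$,
\[
\sup_a\int W_a(|r|^2+|\na r|^2)\ls\al^2/k .
\]
\end{lemma}

\begin{proof}
The field $r$ solves \eqref{gen} with $c=0$, $\zeta=1$ and $\langle F,\eta\rangle=-\nu\al\oint\bar u\eta_3$. Let $y(k)=\sup_a\Di_{W_a}$, and let $G(k)$ be the quantity to be estimated. Put $m=m(r)$, so that $m^2\ls G$.

Apply \eqref{star} with $(\chi,\rho)=(W_a,kW_a)$. By \eqref{Korn}, $r_3$ is controlled by $\Sy r$. Hence $H\ls kGy^{1/2}$ and, by \eqref{theta}, $|\langle F,\eta\rangle|\ls\nu\al(y/k)^{1/2}$. So
\[
y\ls\frac k\nu\,G\,(1+y^{1/2})+\frac{\al^2}k .
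\]
Suppose that $G\ls\Gamma y$ for all $k$, with some $\Gamma\ge1$. We claim that, for a small constant $c_1$,
\begin{equation}\label{cont}
y(k)\ls\al^2/k\qquad\text{for }0<k\le k_\Gamma:=c_1\min\big(\nu/\Gamma,\ \nu^2/(\al\Gamma)^2\big).
\end{equation}
The function $y$ is convex, hence continuous, and $y\ls m^2/k$. So $k\Gamma y^{1/2}/\nu\to0$ as $k\to0$. As long as this quantity is below a small fixed constant, absorption gives $y\ls\al^2/k$. The quantity is then $O(\al\Gamma\sqrt k/\nu)=O(\sqrt{c_1})$. The claim follows by continuity.

If $\Sigma$ is not circular, \eqref{Korn} allows $\Gamma=1$. Then $k_\Gamma=c_1\nu$ for small $\nu$, and we are done.

Let $\Sigma$ be circular. The friction term in $\Di$ allows $\Gamma=1/\al$, and Lemma \ref{Out} allows $\Gamma=1+m^2$. On an interval of length $\ell=\min(\al^{-1/2},1/k)$ we have $\int\Omega^2\ls y/\al$ and $\int\Omega'^2\ls y$. Therefore $\sup\Omega^2\ls y/(\al\ell)+\ell y$. Whenever $y\ls\al^2/k$, this and \eqref{Korn} give
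\[
m^2\ls\al^{3/2}/k+\al .
\]
First take $\Gamma=1/\al$. Then $k_\Gamma\ge c_1\nu\al/(1+R)$, so $m^2\le C_R\nu^{-1/2}$. Next take $\Gamma=1+m^2$. Now $\al^2\Gamma\le\nu$, so $k_\Gamma=c_1\nu/\Gamma$, and $m^2\le C_R\nu^{1/2}(1+m^2)$. Thus $m\le1$. We may therefore take $\Gamma=2$, and \eqref{cont} proves the lemma.
\end{proof}

\subsection{Main estimates}

In case (i) put $v=u-Ue_3$ and $\lambda=1$. In case (ii) put $\lambda=0$. Then $v$ solves \eqref{gen} with $c=(U-\bar u)e_3$, $\zeta=\lambda$ and $F=0$. Let $k=\kappa\nu$ with $\kappa\le\kappa_0$, and write $\N=\N(v)$. Lemma \ref{Diss} gives
\[
\lambda\sup_a\int W_a(|v|^2+|\na v|^2)\le C_{R,\kappa}\,\nu .
\]
In particular $\lambda m(v)\nu^{-1/4}\to0$ as $\nu\to0$. By Lemma \ref{Out}, $\Pi\ls\kappa\N^2$.

Fix $\kappa$ small, depending only on $\Sigma$, and let $v_h'=v_h-\Omega X$. In the circular case $X\cdot\na U=0$. So in all cases $|v_h\cdot\na U|\ls\al|v_h'|$, and Lemma \ref{Win} gives
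\begin{equation}\label{prod}
\N^2\ls\al\sup_a\int W_a|v_3||v_h'| .
\end{equation}
In particular,
\begin{equation}\label{amp}
\lambda\N\le C_R\,\nu .
\end{equation}

We next show that $v$ varies slowly in $z$. Let $\delta_hv=v(\cdot,\cdot+h)-v$. We claim that
\begin{equation}\label{trans}
\nu\int W_a|\delta_hv|^2\le C_R(\nu h)^{1/2}\N^2\qquad\text{for }0<h\le1/\nu .
\end{equation}
The equation of $v$ can be written as
\[
\bar u\int\p_zv\cdot\eta=-2\nu\int\Sy v:\Sy\eta-\nu\al\oint v\cdot\eta+\int(c\otimes v+v\otimes c+\lambda v\otimes v):\na\eta .
\]
Apply it to the translates $v(\cdot,\cdot+s)$ and integrate over $0<s<h$. With $a_j(s)=\|v(\cdot,\cdot+s)\|_{H^1(Q_j)}$, we find
\[
\Big|\int\delta_hv\cdot\eta\Big|\le C_R\sum_jP_j\|\eta\|_{H^1(Q_j)},\qquad P_j=\int_0^h(\nu a_j+\lambda a_j^2)\,ds .
\]
We have $\int_0^ha_j^2\ls\N^2/\nu$ and $\sum_jW_a(j)a_j(s)^2\ls\N^2/\nu$. By \eqref{amp}, $P_j^2\le C_R\nu\int_0^ha_j^2$. Hence $\sum_jW_a(j)P_j^2\le C_Rh\N^2$.

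Take for $\eta$ the field \eqref{test} built from $\delta_hv$ and the pair $(W_a,kW_a)$. Then
\[
\int\delta_hv\cdot\eta=\int W_a|\delta_hv|^2,\qquad\sum_jW_a(j)^{-1}\|\eta\|_{H^1(Q_j)}^2\ls\N^2/\nu .
\]
The Cauchy--Schwarz inequality now gives \eqref{trans}.

\subsection{End of proof}

Suppose that $v\ne0$ along a sequence $\nu\to0$. After a translation, the supremum in \eqref{prod} is attained, up to a factor two, at $a=0$. Put
\[
\tilde v(x_h,t)=\N^{-1}v(x_h,t/\nu).
\]
Then $\int_I\|\tilde v\|^2_{L^2(\Sigma)}\,dt\ls|I|$ for every interval with $|I|\ge\nu$. The fields $\na_h\tilde v$ and $\nu\p_t\tilde v$ are bounded in $L^2$ on unit time intervals. By \eqref{prod},
\begin{equation}\label{lower}
1\ls R\iint e^{-\kappa\bar u|t|}\,|\tilde v_3||\tilde v_h'|\,dx_h\,dt .
\end{equation}

By \eqref{trans} and the Kolmogorov--Riesz theorem, a subsequence of $\tilde v_h$ converges strongly in $L^2_{\rm loc}(\overline\Sigma\times\R)$ to a field
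\[
w\in L^\infty(\R;L^2(\Sigma))\cap L^2_{\rm loc}(\R;H^1(\Sigma)).
\]
It is tangent to $\p\Sigma$. It is divergence-free, since $\na_h\cdot\tilde v_h=-\nu\p_t\tilde v_3$. By \eqref{amp} we may also assume that $\lambda\N/\nu\to\mu<\infty$.

Test the equation of $v$ with $\eta=(\psi(x_h,\nu z),0)$, where $\psi(x_h,t)$ is smooth, compactly supported in $t$, divergence-free in $x_h$ and tangent to $\p\Sigma$. Divide by $\N$ and pass to the limit. Every omitted term below carries a factor $\nu$, $\al$ or $\lambda\N$, so we obtain
\[
\iint\big(2\,\Sy_hw:\Sy_h\psi-\bar u\,w\cdot\p_t\psi-\mu\,w\otimes w:\na_h\psi\big)\,dx_h\,dt=0 .
\]
Thus $w$ is a weak solution of the planar Navier--Stokes equations with perfect slip, for all $t\in\R$. In two dimensions such solutions satisfy the energy equality \cite[Chapter III]{Te}:
\[
\frac{\bar u}2\frac d{dt}\|w\|^2_{L^2}=-2\|\Sy_hw\|^2_{L^2}.
\]
If $\Sigma$ is circular, testing with $X$ shows that the rotation $\Omega$ of $w$ is constant. So in all cases Korn's inequality gives
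\[
\frac d{dt}\|w'\|_{L^2}^2\le-C^{-1}\|w'\|_{L^2}^2,\qquad w'=w-\Omega X .
\]
Since $w'$ is bounded in $L^2(\Sigma)$ as $t\to-\infty$, it vanishes. Hence $\tilde v_h'\to0$ in $L^2_{\rm loc}$, and the right side of \eqref{lower} tends to zero. This contradiction proves Proposition \ref{Liou} and Theorem \ref{T3}. \qed

\section{Regularity and decay estimates}\label{S5}

We use the standard local regularity theory for the Stokes system with the condition \eqref{BC}; see \cite{AACG} and its localization to pipes in \cite[Section 5]{LPY1}. A weak solution $v$ with force $f$ satisfies
\[
\|v\|_{H^{l+2}(Q_j)}\le C_{l,\nu}\big(\|f\|_{H^l(Q_j^*)}+\|v\|_{H^1(Q_j^*)}\big),\qquad l\ge0,
\]
where $Q_j^*=\{j-1<\phi<j+2\}$. Together with its $L^p$ version, this shows by bootstrapping that a solution of \eqref{weak} with $m(u)<\infty$ is smooth, with all derivatives bounded. The pressure is given by de Rham's theorem.

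\begin{proof}[Proof of Theorem \ref{T1}]
Take $\nu$ so small that Proposition \ref{Bounded} holds in $D$ and Proposition \ref{Liou} holds for both $\Sigma_\pm$. Let $u$ be the solution from Proposition \ref{Bounded}. It satisfies \eqref{inviscid}. We treat $D_+$; the argument in $D_-$ is the same. Put
\[
v=u-U_+e_3,\qquad M(s)=\sup_{z\ge s}\|v\|_{H^1(\Sigma_+\times(z,z+1))}.
\]
Any sequence of translates $u(\cdot,\cdot+z_n)$ with $z_n\to\infty$ has a subsequence that converges smoothly on compact sets. The limit is a bounded solution of flux one in $\Sigma_+\times\R$. By Proposition \ref{Liou}(i) it equals $U_+e_3$. Hence $M(s)\to0$.

We claim that there is $s_0$ such that $M(s+s_0)\le\frac12M(s)$ for all $s\ge s_0$. If not, there are $s_n\ge n$ and $z_n\ge s_n+n$ with
\[
\|v\|_{H^1(\Sigma_+\times(z_n,z_n+1))}>\tfrac12M(s_n)>0 .
\]
The fields $v_n=v(\cdot,\cdot+z_n)/M(s_n)$ have $H^1$ norm at most one on each unit slab in $z>-n$. They solve Stokes systems whose forces are locally bounded in $L^2$, because $u$ and $\na u$ are bounded. So they are locally bounded in $H^2$, and a subsequence converges strongly in $H^1_{\rm loc}$.

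The limit is a nonzero element of $\V_b$. Since $M(s_n)\to0$, it solves the equation linearized at $U_+e_3$. This contradicts Proposition \ref{Liou}(ii), and the claim follows.

Thus $M$ decays exponentially, and in particular $v\in H^1(D_+)$. The local estimates give exponential decay of all derivatives of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from Proposition \ref{Gentle}, since $\nu_1$ is arbitrary. For (ii), recall that $D$ satisfies (H). Theorem \ref{T1} covers $\Phi\ge\Phi_0(D,R)$. Proposition \ref{Gentle} with $\nu_1=1/\Phi_0$ covers the remaining fluxes when $\al\le\al_0:=\al_1(D,\nu_1)$.
\end{proof}

\end{document}
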